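\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PBD}{\operatorname{PBD}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Automorphism groups of smooth plane curves]{A short proof of the classification of automorphism groups of smooth plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H37; Secondary 14H50}
\keywords{plane curves, automorphism groups, monomial groups}

\begin{abstract}
We give a short proof of Harui's classification of the groups acting on smooth plane curves of degree at least four.
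For a group with an invariant triangle, the four non-primitive cases of the classification correspond to the number of vertices lying on the curve, and each is settled by comparing a few monomials of the equation.
Harui's two theorems on curves with many automorphisms follow in the same way.
\end{abstract}

\maketitle

\section{Background and Introduction}

A compact Riemann surface of genus $g\ge 2$ has at most $84(g-1)$ automorphisms \cite{Hu}.
This bound comes from the Riemann--Hurwitz formula, as do the refinements of Oikawa \cite{O} and Arakawa \cite{A} for groups with invariant finite sets.
Much more is known for smooth complex plane curves of degree $d\ge4$.
Harui \cite{H} sorted the groups acting on them into five types.
He deduced the sharp bound for their orders (see also \cite{DIK}, \cite{P}) and, for $d\ge60$, the list of curves with more than $d^2$ automorphisms.

The classification is the starting point of much later work, such as \cite{BB2}, \cite{BH} and \cite{Y}.
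These papers quote it, and we know of no proof other than the original one.
That proof uses the inequalities of Oikawa and Arakawa, results on Galois points, and the higher inflection points of the Fermat and Klein curves.
It treats groups with a fixed point through the intersection multiplicities of the curve with an invariant line, and the other imprimitive groups by a separate argument.
This suggests the following question.

\medskip
\noindent\textbf{Problem.} Can the classification be read directly from the equation of the curve?
\medskip

We show that it can, with none of the tools just mentioned.
The proof rests on two points.
First, for a group fixing a point of the curve, three monomials give at once the cyclicity, the bound $d(d-1)$ and the extremal curve.
Second, all groups with an invariant triangle can be treated together, whether or not they have a fixed point.
For a suitable triangle the outcome is as follows, unless a point of the curve is fixed.
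\begin{center}
\begin{tabular}{c|l}
vertices on the curve & conclusion\\ \hline
$0$ & descendant of the Fermat curve\\
$1$ & (this vertex is a fixed point of the curve)\\
$2$ & central extension of a dihedral group\\
$3$ & descendant of the Klein curve
\end{tabular}
\end{center}
The groups with no invariant triangle are named by the classical lists of finite collineation groups.
These lists are also used in \cite{H}, and they are part of the statement to be proved (Remark \ref{rem:lists}).

The theorems below are Harui's, and several ingredients of our proofs have appeared before.
For a \emph{cyclic} group in diagonal form, comparing monomials and counting the coordinate points on the curve is the method of Dolgachev \cite[\S6.5]{D} for quartics and of Badr and Bars \cite[\S2]{BB} in any degree.
Zheng \cite{Z} treats abelian groups on hypersurfaces in a similar way.
From \cite{H} we keep the remark that a monomial group preserves the core of the equation, and the idea of proving uniqueness by intersecting two invariant curves.
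The proof of Proposition \ref{prop:FK}\,(2) is a variant of the differential method of \cite{OY} and \cite{GLMV}.
Our contribution is to apply the count of vertices to the whole group, and to show that this suffices for the complete classification.

The classification is proved in Sections \ref{sec:A} and \ref{sec:BC}.
Section \ref{sec:large} derives the two theorems on large groups.

\section{Main results}

Throughout, $C$ is a smooth complex plane curve of degree $d\ge4$ with equation $F(X,Y,Z)=0$.
As usual, $\Aut(C)$ is identified with the finite group of elements of $\PGL(3,\C)$ preserving $C$.
The Fermat and Klein curves are
\[
F_d:\ X^d+Y^d+Z^d=0,\qquad K_d:\ XY^{d-1}+YZ^{d-1}+ZX^{d-1}=0 .
\]

We use the terminology of \cite{H}.
The \emph{exponent} of $X^aY^bZ^c$ is $\max\{a,b,c\}$.
The terms of $F$ of largest exponent add up to its \emph{core}, and the other terms are \emph{low}.
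For $G\subset\Aut(C)$, we call $(C,G)$ a \emph{descendant} of a curve $C_0$ if, in some coordinates, the core of $F$ defines $C_0$ and $G$ preserves $C_0$.

Let $\PBD(2,1)$ be the stabilizer in $\PGL(3,\C)$ of the point $(0:0:1)$ and the line $Z=0$.
Restriction to this line gives an exact sequence
\[
1\to\C^*\to\PBD(2,1)\xrightarrow{\ \rho\ }\PGL(2,\C)\to1 .
\]
For $G\subset\PBD(2,1)$ it contains the exact sequence $1\to N\to G\to G'\to1$, where $N=G\cap\operatorname{Ker}\rho$ and $G'=\rho(G)$.

\begin{thm}[{\cite[Theorem 2.1]{H}}]\label{thm:1}
Every subgroup $G$ of $\Aut(C)$ satisfies one of the following.
\begin{itemize}
\item[(a-i)] $G$ has a fixed point on $C$ and is cyclic, with $|G|\le d(d-1)$.
Equality forces $C$ to be projectively equivalent to $YZ^{d-1}+X^d+Y^d=0$.
\item[(a-ii)] In suitable coordinates $G\subset\PBD(2,1)$ and $(0:0:1)\notin C$.
The group $N$ is cyclic of order dividing $d$, and $G'$ is conjugate to $\Z_m$ or $D_{2m}$ with $m\le d-1$, or to $A_4$, $S_4$ or $A_5$.
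In the dihedral case, $m\mid d-2$ or $N=1$.
Thus $|G|\le\max\{2d(d-2),60d\}$.
\item[(b-i)] $(C,G)$ is a descendant of $F_d$. Every such pair has $|G|\le6d^2$.
\item[(b-ii)] $(C,G)$ is a descendant of $K_d$.
Every such pair has $|G|\le3(d^2-3d+3)$ if $d\ge5$, and $|G|\le168$ if $d=4$.
\item[(c)] $G$ is primitive and conjugate to $A_5$, $\PSL(2,\mathbb F_7)$, $A_6$, the Hessian group $H_{216}$, or a subgroup of $H_{216}$ of order $36$ or $72$.
Thus $|G|\le360$.
\end{itemize}
\end{thm}

The other two results concern the order of the full group.
Let $W_6$ be the Wiman sextic
\[
10X^3Y^3+9(X^5+Y^5)Z-45X^2Y^2Z^2-135XYZ^4+27Z^6=0 .
\]

\begin{thm}[{\cite[Theorem 2.3]{H}}]\label{thm:2}
If $|\Aut(C)|>6d^2$, then $C$ is projectively equivalent to $K_4$, with group $\PSL(2,\mathbb F_7)$, or to $W_6$, with group $A_6$.
For $d\ne6$, the curves with $|\Aut(C)|=6d^2$ are exactly those projectively equivalent to $F_d$, and their group is $\Z_d^2\rtimes S_3$.
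Hence in each degree the maximal order is attained by a single curve up to projective equivalence.
\end{thm}

\begin{thm}[{\cite[Theorem 2.5]{H}}]\label{thm:3}
Let $d\ge60$. Then $|\Aut(C)|>d^2$ if and only if $C$ is projectively equivalent to one of the following curves, whose groups have the stated orders.
\begin{itemize}
\item[(i)] $F_d$, of order $6d^2$.
\item[(ii)] $K_d$, of order $3(d^2-3d+3)$.
\item[(iii)] $Z^d+XY(X^{d-2}+Y^{d-2})=0$, of order $2d(d-2)$.
\item[(iv)] $X^d+Y^d+Z^d-3\lambda(XYZ)^m=0$ with $d=3m$, $\lambda\ne0$, $\lambda^3\ne1$, of order $2d^2$.
\item[(v)] $X^d+Y^d+Z^d+\lambda(X^mY^m+Y^mZ^m+Z^mX^m)=0$ with $d=2m$, $\lambda\ne0,-1,\pm2$, of order $3d^2/2$.
\end{itemize}
In \textup{(iv)} and \textup{(v)}, $(C,\Aut(C))$ is a descendant of $F_d$.
\end{thm}

\section{Preliminary results}

\noindent\textbf{Notation and Conventions.}
The coordinate points are $P_1=(1:0:0)$, $P_2=(0:1:0)$ and $P_3=(0:0:1)$.
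A \emph{triangle} is given by its three non-collinear vertices.
For linear forms $H_i$, the map $(X:Y:Z)\mapsto(H_1:H_2:H_3)$ is written $[H_1,H_2,H_3]$.
A transformation is \emph{monomial} if it permutes $P_1,P_2,P_3$, that is, if it permutes and rescales the variables.
A monomial \emph{occurs} if its coefficient in $F$ is non-zero.
We write $\Z_m$ for the cyclic group of order $m$ and $D_{2m}$ for the dihedral group of order $2m$, where $m\ge1$.

\medskip
We use four elementary facts.
\begin{itemize}
\item[(F1)] A monomial automorphism of $C$ multiplies $F$, and hence its core, by a constant.
Its permutation of the variables preserves the set of occurring monomials.
If it is $[\alpha X,\beta Y,\gamma Z]$, all occurring monomials take the same value at $(\alpha,\beta,\gamma)$.
\item[(F2)] Since $F$ is irreducible, each variable is absent from some occurring monomial.
\item[(F3)] $X^d$ occurs if and only if $P_1\notin C$.
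If $P_1\in C$, then $X^{d-1}Y$ or $X^{d-1}Z$ occurs, because their coefficients are those of the tangent line at $P_1$.
The same holds at $P_2$ and $P_3$.
\item[(F4)] If three occurring monomials have linearly independent exponent vectors, rescaling the variables makes their coefficients $1$.
(Take logarithms and solve a linear system.)
\end{itemize}

Let $G\subset\PGL(3,\C)$ be finite.
Maschke's theorem applies to its preimage in $\SL(3,\C)$.
So $G$ fixes a point if and only if it preserves a line, and either one has an invariant complement.
If $G$ preserves a point and a line through it, then $G$ is diagonal in coordinates in which these are $P_3$ and $Y=0$.
The group $G$ is \emph{primitive} if it fixes no point and preserves no triangle.

We quote the following classical results.

\begin{thm}\label{thm:classical}
\textup{(1) (\cite{Bl})} A finite subgroup of $\PGL(2,\C)$ that preserves no set of two points of $\mathbb P^1$ is conjugate to $A_4$, $S_4$ or $A_5$.

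\textup{(2) (\cite{M}, \cite{Bl}, \cite[Theorem 4.8]{DI})} Up to conjugacy, the finite primitive subgroups of $\PGL(3,\C)$ are the six groups in Theorem \ref{thm:1}\,\textup{(c)}.

\textup{(3) (\cite{K}, \cite{W}; see also \cite{DIK})} The curves $K_4$ and $W_6$ are smooth, with automorphism groups $\PSL(2,\mathbb F_7)$ and $A_6$, of orders $168$ and $360$.
\end{thm}

The next proposition supplies the numerical bounds in (b-i) and (b-ii).

\begin{prop}\label{prop:FK}
\textup{(1)} The monomial automorphisms of $F_d$ form a group $\Z_d^2\rtimes S_3$.
Those of $K_d$ form a group of order $3(d^2-3d+3)$.

\textup{(2)} All automorphisms of $F_d$ $(d\ge4)$ and of $K_d$ $(d\ge5)$ are monomial.
\end{prop}

\begin{proof}
(1) The curve $F_d$ is preserved by all permutations of the variables, and by $[\alpha X,\beta Y,Z]$ exactly when $\alpha^d=\beta^d=1$.
The curve $K_d$ is preserved by the cyclic permutations, while a transposition changes its set of monomials.
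It is preserved by $[\alpha X,\beta Y,Z]$ exactly when $\alpha\beta^{d-1}=\beta=\alpha^{d-1}$, that is, when
\begin{equation}\label{eq:klein}
\beta=\alpha^{d-1},\qquad \alpha^{d^2-3d+3}=1 .
\end{equation}

(2) Let $W(F)$ be the span of the second partial derivatives of $F$.
The chain rule gives $W(F\circ A)=W(F)\circ A$ for every invertible linear substitution $A$.
So an automorphism permutes the lines $\ell=0$ such that $\ell^{d-2}\in W(F)$.

For $F_d$ the space $W(F)$ is spanned by $X^{d-2},Y^{d-2},Z^{d-2}$.
For $K_d$ it is spanned by these together with $XY^{d-3},YZ^{d-3},ZX^{d-3}$.
In the stated degrees, none of these is $X^{d-3}Y$, $Y^{d-3}Z$ or $Z^{d-3}X$.
Hence $(aX+bY+cZ)^{d-2}\in W(F)$ if and only if $ab=bc=ca=0$.
The lines in question are therefore the three coordinate lines.
\end{proof}

\section{Proof of the classification: Case (A)}\label{sec:A}

A subgroup $G$ of $\Aut(C)$ falls under one of three cases.
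\begin{itemize}
\item[(A)] $G$ fixes a point of $C$.
\item[(B)] $G$ fixes no point of $C$ and preserves a triangle.
\item[(C)] $G$ fixes no point of $C$ and preserves no triangle.
\end{itemize}

\begin{prop}\label{prop:A}
In Case \textup{(A)}, statement \textup{(a-i)} holds.
\end{prop}

\begin{proof}
The group preserves the fixed point and its tangent line.
We take these to be $P_3$ and $Y=0$, with $G$ diagonal.
Then $YZ^{d-1}$ occurs and $Z^d$ does not.
By (F1), for every $g=[\alpha X,\beta Y,Z]\in G$, each occurring monomial has the value $\beta$ at $(\alpha,\beta,1)$.

By (F2), some $X^iZ^{d-i}$ with $1\le i\le d$ occurs, so $\beta=\alpha^i$.
Hence $g\mapsto\alpha$ embeds $G$ in $\C^*$, and $G$ is cyclic.
By (F3) at $P_2$, one of $Y^d$, $XY^{d-1}$, $Y^{d-1}Z$ occurs.
These give $\beta^{d-1}=1$, $\alpha\beta^{d-2}=1$, $\beta^{d-2}=1$ respectively, so $|G|$ divides
\[
i(d-1),\qquad i(d-2)+1\qquad\text{or}\qquad i(d-2).
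\]
Thus $|G|\le d(d-1)$, and equality requires that $i=d$ and that $Y^d$ occur.

Suppose equality holds. Then every occurring monomial $X^aY^bZ^c$ satisfies $a+db\equiv d\pmod{d(d-1)}$.
So either $a=d$, or $a=0$ and $b\in\{1,d\}$.
The occurring monomials are therefore exactly $X^d$, $YZ^{d-1}$ and $Y^d$, and (F4) finishes the proof.
\end{proof}

\section{Proof of the classification: Cases (B) and (C)}\label{sec:BC}

Both cases use the following observation.

\begin{lemma}\label{lem:N}
If $G\subset\PBD(2,1)$ and $P_3\notin C$, then $N$ consists of maps $[\alpha X,\alpha Y,Z]$ with $\alpha^d=1$.
In particular $N$ is cyclic of order dividing $d$.
\end{lemma}

\begin{proof}
Apply (F1) to $Z^d$ and to an occurring monomial free of $Z$.
\end{proof}

\noindent\textbf{Case (B).}
Choose an invariant triangle, taking one on whose vertices $G$ is \emph{not} transitive if there is one.
Make its vertices $P_1,P_2,P_3$, so that $G$ is monomial.
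Let $D\subset G$ be the diagonal subgroup, and let $S=G/D\subset S_3$.
The vertices on $C$ form a union of orbits, none of which is a single point.
So either there are none, or they form one orbit of two or three points.
We number the subcases by the number of these vertices.

\medskip
\noindent\textbf{Subcase (B-0).}
By (F3) and (F4) we may take the core to be $X^d+Y^d+Z^d$.
By (F1), $G$ preserves $F_d$.
This is (b-i).

\medskip
\noindent\textbf{Subcase (B-2).}
Say $P_1,P_2\in C$ and $P_3\notin C$.
Then $G\subset\PBD(2,1)$, and Lemma \ref{lem:N} applies.
The ratios $\alpha/\beta$ for $[\alpha X,\beta Y,Z]\in D$ form a cyclic group $\rho(D)$, say of order $m$.
The remaining elements of $G$ exchange $P_1$ and $P_2$, so they act on the coordinate $t=X/Y$ by involutions $t\mapsto c/t$.
Hence $G'\simeq D_{2m}$.
By (F3) and the symmetry between $X$ and $Y$, one of the following holds.
\begin{itemize}
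\item $X^{d-1}Y$ and $XY^{d-1}$ occur.
Then $(\alpha/\beta)^{d-2}=1$ on $D$, so $m\mid d-2$.
\item $X^{d-1}Z$ and $Y^{d-1}Z$ occur.
Comparison with $Z^d$ gives $\alpha^{d-1}=\beta^{d-1}=1$ on $D$.
So $m\mid d-1$, and $N=1$ by Lemma \ref{lem:N}.
\end{itemize}
Either way $|G|=2m|N|\le2d(d-2)$, and (a-ii) holds.

\medskip
\noindent\textbf{Subcase (B-3).}
Here $S$ contains the $3$-cycles.
By (F3) the core has exponent $d-1$.
By (F1) its monomials make up one or both of the triples
\[
\{XY^{d-1},\,YZ^{d-1},\,ZX^{d-1}\},\qquad\{X^{d-1}Y,\,Y^{d-1}Z,\,Z^{d-1}X\}.
\]
If only one triple occurs, we may assume it is the first, by exchanging two variables.
By (F4) we may take its coefficients to be $1$, and by (F1) $G$ preserves $K_d$.
This is (b-ii).

Suppose that both triples occur, and let $[\alpha X,\beta Y,Z]\in D$.
The pair $X^{d-1}Y$, $X^{d-1}Z$ gives $\beta=1$, and the pair $XY^{d-1}$, $Y^{d-1}Z$ gives $\alpha=1$.
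So $G\simeq S$ has a normal subgroup $\langle\sigma\rangle$ of order three and index at most two.
Since $\sigma$ permutes the vertices cyclically, its matrix has characteristic polynomial $t^3-c$ with $c\neq0$.
Its fixed points are therefore the vertices of a triangle.
The group $G$ permutes them through $G/\langle\sigma\rangle$, hence not transitively.
This contradicts our choice of triangle.

\medskip
\noindent\textbf{Case (C).}
If $G$ fixes no point of the plane, it is primitive, and Theorem \ref{thm:classical}\,(2) gives (c).
Otherwise we may assume that $G\subset\PBD(2,1)$, with $P_3\notin C$.
A $G'$-invariant pair of points on $Z=0$ would form an invariant triangle with $P_3$.
So $G'$ is $A_4$, $S_4$ or $A_5$ by Theorem \ref{thm:classical}\,(1).
Lemma \ref{lem:N} now gives (a-ii), with $|G|\le60d$.

\medskip
Finally, for any descendant of $F_d$ or $K_d$, the group $G$ lies in $\Aut(F_d)$ or $\Aut(K_d)$.
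The bounds in (b-i) and (b-ii) thus follow from Proposition \ref{prop:FK}, and for $K_4$ from Theorem \ref{thm:classical}\,(3).
Theorem \ref{thm:1} is proved. \qed

\begin{rem}\label{rem:lists}
The list of primitive groups was used only to name the groups in (c), and any proof of Theorem \ref{thm:1} must quote it or reprove it.
Indeed, let $G\subset\PGL(3,\C)$ be finite and primitive.
The invariants of its preimage in $\SL(3,\C)$ of a suitable degree $d\ge5$ have no common zero.
By Bertini's theorem, $G$ preserves a smooth curve of degree $d$.
By Proposition \ref{prop:FK}, only (c) can hold, so Theorem \ref{thm:1} implies the list.
\end{rem}

\section{Curves with large automorphism groups}\label{sec:large}

In this section $G=\Aut(C)$, and we keep the cases and notation of Sections \ref{sec:A} and \ref{sec:BC}.

\begin{lemma}\label{lem:p}
If $G$ contains $\Z_p^2$ for a prime $p$, then $p\mid d$.
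\end{lemma}

\begin{proof}
Let the matrices $A,B$ represent generators of $\Z_p^2$, so that $ABA^{-1}B^{-1}$ is a scalar $\varepsilon$.
We have $\varepsilon^p=1$ because $A^p$ is scalar, and $\varepsilon^d=1$ because a commutator leaves $F$ unchanged.
So $p\mid d$ if $\varepsilon\ne1$.
If $\varepsilon=1$, we may diagonalize the subgroup.
It is not cyclic, so no $P_i$ lies on $C$, by Proposition \ref{prop:A}.
Then $X^d,Y^d,Z^d$ occur, and by (F1) its elements have order dividing $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The groups of $F_d$, $K_4$ and $W_6$ are given by Proposition \ref{prop:FK} and Theorem \ref{thm:classical}\,(3).
Conversely, assume that $|G|\ge6d^2$.

The bounds already found exclude (A), (B-2) and (B-3); for the last we use Proposition \ref{prop:FK}\,(1).
Suppose that $G'$ is $A_4$, $S_4$ or $A_5$ in Case (C).
It permutes the at most $d$ points of $C$ on $Z=0$, with cyclic stabilizers of order at most $5$.
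So $|G'|\le5d$ and $|G|\le5d^2$, which is also excluded.
In Subcase (B-0) we must have $G=\Aut(F_d)$.
Then (F1) shows that all exponents in $F$ are multiples of $d$, so $C=F_d$.

It remains to treat primitive $G$.
Since $|G|\ge96$, it is $\PSL(2,\mathbb F_7)$, $H_{216}$ or $A_6$.
The first contains $\Z_2^2$, the second contains $\Z_3^2$, and the third contains both.
Lemma \ref{lem:p} and $|G|\ge6d^2$ leave only
\[
(d,|G|)=(4,168),\quad(6,216),\quad(6,360).
\]
The middle pair has $d=6$ and $|G|=6d^2$, so there is nothing to prove for it.

For the other two pairs, let $C_0$ be $K_4$ or $W_6$ respectively.
What we have just shown applies to $C_0$, so $\Aut(C_0)$ is primitive.
By Theorem \ref{thm:classical}\,(2) we may assume that $\Aut(C_0)=G$.
If $C\ne C_0$, then $C\cap C_0$ contains an orbit, which has at most $d^2$ points.
But stabilizers of points of $C$ are cyclic, of order at most $7$ in $\PSL(2,\mathbb F_7)$ and at most $5$ in $A_6$.
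So the orbit has at least $24>4^2$ or $72>6^2$ points respectively.
Hence $C=C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Assume that $|G|>d^2$.
Since $d\ge60$, we are in Case (B).

\smallskip
\noindent\emph{Subcase} (B-2).
The inequality $2m|N|>d^2$ forces the first alternative, with $m=d-2$ and $|N|=d$.
By (F1) for $N$, every occurring monomial other than $Z^d$ has the form $X^aY^{d-a}$.
Comparing it with $XY^{d-1}$ gives $a\equiv1\pmod{d-2}$, so $a=1$ or $a=d-1$.
By (F4) we get (iii), and $|G|=2d(d-2)$.

\smallskip
\noindent\emph{Subcase} (B-3).
Put $n=d^2-3d+3$.
A proper subgroup of a group of odd order $3n$ has order at most $n<d^2$, so $G=\Aut(K_d)$.
By \eqref{eq:klein}, a low term $X^aY^bZ^c$ would satisfy $n\mid a+(d-1)(b-1)$.
As $a,b,c\le d-2$, this integer has absolute value less than $n$, so it is zero.
Then $(a,b)$ is $(0,1)$ or $(d-1,0)$, and the term is not low.
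We get (ii).

\smallskip
\noindent\emph{Subcase} (B-0).
The diagonal automorphisms of $F_d$ are the maps $[\alpha X,\beta Y,\gamma Z]$ with $\alpha^d=\beta^d=\gamma^d=1$.
Their characters $\alpha^a\beta^b\gamma^c$ correspond to the triples $(a,b,c)\in(\Z/d\Z)^3$ with $a+b+c=0$.
Let $M$ be the group of those characters that are trivial on $D$.
It is stable under $S$, and by (F1) it contains the exponent vector modulo $d$ of every occurring monomial.
Since $|G|=|S|\,d^2/|M|$, we have $|M|<|S|$.

If $M=0$ we get (i).
So let $M\ne0$, which implies that $S$ contains the $3$-cycles and that $C\neq F_d$.

Suppose that all elements of $M$ have the form $(a,a,a)$.
Then $d=3m$, $|M|=3$, $S=S_3$ and $|G|=2d^2$.
The only low monomial is $(XYZ)^m$.
This is (iv), since $F$ is reducible if $\lambda^3=1$.

Otherwise some $v\in M$ is moved by a $3$-cycle.
Then $|M|\ge4$, so $S=S_3$ and $|M|\le5$.
The orbit of $v$ must have three elements, say $v=(a,a,b)$ with $a\ne b$.
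There is no room for a second such orbit, so $-v$ is a permutation of $v$.
Hence $2a=0$ and $b=0$.
Thus $d=2m$, and $M$ contains the four-group generated by $(m,m,0)$ and $(0,m,m)$.
As $|M|\le5$, it equals this group, and $|G|=3d^2/2$.

The low monomials are now $X^mY^m$, $Y^mZ^m$ and $Z^mX^m$.
An element of $G$ lying over a $3$-cycle shows that their coefficients agree up to sign.
Multiplying a variable by an $m$-th root of $-1$ keeps the core and changes two of the signs, so we can make the three coefficients equal.
This is (v), since $F$ is reducible if $\lambda=-1$ or $2$, and singular at $(1:1:0)$ if $\lambda=-2$.

\smallskip
Conversely, the orders in (i) and (ii) are given by Proposition \ref{prop:FK}.
Let $C$ be as in (iii), (iv) or (v).
The diagonal automorphisms of $C$ form a group of order $d(d-2)$, $d^2/3$ or $d^2/4$ respectively.
Together with the permutations of the variables that preserve $F$, they generate a group $H$ of the stated order.
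If $G\ne H$, then $|G|\ge2|H|\ge3d^2$, and the first part of the proof shows that $C$ is projectively equivalent to $F_d$.
This is impossible.
Indeed, $\dim W(F)$ is a projective invariant and equals $3$ for $F_d$, whereas $F_{XX},F_{YY},F_{ZZ},F_{XY}$ are linearly independent for $C$.
So $G=H$, and in (iv) and (v) this group preserves $F_d$.
\end{proof}

\end{document}
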